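\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Exact Chabauty]{Exact Chabauty over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of genus $g\geq 2$ over a number field $K$. Chabauty's method places $C(K)$ inside a set of $p$-adic points, which may be infinite and may contain transcendental points. We call this set exact if each of its points has a multiple in the Mordell--Weil group. Fix $g$, $p$, the rank, and a bound for the heights of the curve and of generators of a finite-index subgroup. We show that, over fields in which $p$ splits completely, the Chabauty set is exact for all but finitely many geometric isomorphism classes of curves whose Jacobians have no extra endomorphisms. No inequality between rank and genus is needed, and no conjecture is assumed. We also give a quantitative version, which for one-parameter families needs no height bound.
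\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective geometrically connected curve of genus $g\geq 2$ over a number field $K$ of degree $d$. We map $C$ to its Jacobian $J$ by
\[
\jmath(x)=[(2g-2)x-K_C],
\]
where $K_C$ is a canonical divisor. Let $p$ be a prime, put $K_p=K\otimes\Q_p$, and let $\log:J(K_p)\to\Lie J\otimes_\Q\Q_p$ be the $p$-adic logarithm. The \emph{Chabauty set} of a subgroup $\Gamma\subseteq J(K)$ is
\[
\cZ_p(C,\Gamma)=\{x\in C(K_p) : \text{$\log\jmath(x)$ lies in the $\Q_p$-span of $\log\Gamma$}\}.
\]
It contains $C(K)$ whenever $\Gamma$ has finite index in $J(K)$. Chabauty \cite{Chabauty} and Coleman \cite{Co} studied it when the rank $r$ of $\Gamma$ is less than $g$. Following a suggestion of Wetherell, Siksek \cite{Siksek} made it the basis of a method for computing $C(K)$ that is expected to work when $r\leq d(g-1)$. Two questions arise.

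\smallskip

\noindent {\bf (a)} \emph{Is the Chabauty set finite?} Dogra \cite{Dogra} showed that the precise conditions proposed in \cite{Siksek} do not suffice, and obtained finiteness criteria from functional transcendence. See also Hast \cite{Hast} and Triantafillou \cite{Tr}.

\smallskip

\noindent {\bf (b)} \emph{Which points does it contain?} It must contain every $x$ for which a positive multiple of $\jmath(x)$ lies in $\Gamma$. These points are algebraic, and there are finitely many of them \cite{Faltings}, \cite{Raynaud}. We say that $\cZ_p(C,\Gamma)$ is \emph{exact} if it contains nothing else. One expects exactness when the equations outnumber the unknowns; a conjecture of this kind appears in a preprint version of Stoll's paper \cite{Stoll}.

\smallskip

This paper is about (b). Excluding an accidental solution looks like a problem of Schanuel type for $p$-adic abelian logarithms, and little is known about these. Even for the dimension of the span of $\log\Gamma$ on a simple abelian variety, Waldschmidt's general lower bound \cite{Wa} guarantees only a third of the expected value; see also \cite{Poonen}, \cite{BSW}. Proofs of the algebraic independence of $p$-adic logarithms of algebraic numbers, and of an effective form of Vojta's conjecture, have recently been announced (see the accounts in \cite{Feng}, \cite{Mello}). As reported there, these do not address (b), and we do not use them. We show that over fields of large degree the transcendence problem can be bypassed.

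To speak of heights we work in families. A \emph{family} consists of a locally closed subvariety $S\subseteq\PP^N_\Q$, a smooth projective morphism $\pi:\cC\to S$ whose fibres are geometrically connected curves of genus $g$, and sections $D_1,\dots,D_r$ of its Jacobian $\cJ\to S$. For $s\in S(K)$ we write $C_s$ and $J_s$ for the fibres, $\Gamma_s$ for the group generated by the $D_i(s)$, and $h(s)$ for the absolute logarithmic Weil height. For given $g$ and $r$, one family has every tuple $(C,D_1,\dots,D_r)$ over every number field as a fibre. Its base is the $r$-th fibre power of the Jacobian over the Hilbert scheme of tricanonical curves.

\begin{thm}\label{thm:main}
Fix a family, a prime $p$ and a real number $h_0$. There is an integer $d_0$ with the following property. Let $K$ be a number field in which $p$ splits completely, and let $s\in S(K)$ satisfy $h(s)\leq h_0$. Suppose that
\begin{enumerate}
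\item[(s1)] the geometric endomorphism ring of $J_s$ is $\Z$;
\item[(s2)] for no $D\in\Gamma_s$ of infinite order is the pair $(C_s,D)$ isomorphic over $\Qbar$ to a pair defined over a number field of degree less than $d_0$.
\end{enumerate}
Then $\cZ_p(C_s,\Gamma_s)$ is exact.
\end{thm}

The rank is arbitrary. The height bound does not reduce us to finitely many cases, since there are infinitely many totally $p$-adic numbers of bounded height \cite{BZ}. A condition such as (s2) is needed: as observed in \cite{Siksek}, an infinite Chabauty set over $\Q$ stays infinite after base extension.

\begin{cor}
Fix $p$, $r$ and $h_0$, and let $K$ range over the number fields in which $p$ splits completely.
\begin{enumerate}
\item[(i)] In a given family, consider the points $s\in S(K)$ with $h(s)\leq h_0$ that satisfy {\rm (s1)} and for which $\cZ_p(C_s,\Gamma_s)$ is not exact. The curves $C_s$ fall into finitely many isomorphism classes over $\Qbar$.
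\item[(ii)] Let $C/\Q$ satisfy $\End J_{\Qbar}=\Z$, and let $J(\Q)$ be finite. For all but finitely many $K$ having no proper subfield other than $\Q$, the set $\cZ_p(C_K,\Gamma)$ is exact for every $\Gamma\subseteq J(K)$ generated by $r$ points of N\'eron--Tate height at most $h_0$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:main} follows from a quantitative statement. Suppose that $S$ is irreducible. Let $F$ be an algebraic closure of $\Q(S)$, let $C_F$ and $J_F$ be the geometric generic fibres, and let $\Gamma_F\subseteq J_F(F)$ be generated by the $D_i$. We call the family \emph{non-degenerate} if $S$ is smooth of positive dimension and
\begin{enumerate}
\item[(f1)] $\End J_F=\Z$;
\item[(f2)] for no $D\in\Gamma_F$ of infinite order does the pair $(C_F,D)$ descend to $\Qbar$.
\end{enumerate}
Condition (f2) is automatic if the curves vary in moduli. Let $\cQ$ be the set of elements of $\Gamma_F\otimes\Q$ that equal $\jmath(P)$ in $J_F(F)\otimes\Q$ for some $P\in C_F(F)$. This set depends only on the family. It is finite by the Mordell--Lang theorem for curves \cite{Faltings}, \cite{Raynaud}.

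\begin{thm}\label{thm:quant}
Fix a non-degenerate family with base of dimension $n$, a finite extension $E/\Q_p$, a compact set $\Omega\subseteq S(E)$ and $\varepsilon>0$. There is a constant $c$ with the following property. Let $K$ be a number field of degree $d$, let $s\in S(K)$, and suppose that $\sigma(s)\in\Omega$ for at least $\varepsilon d$ embeddings $\sigma:K\to E$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] For every $x\in\cZ_p(C_s,\Gamma_s)$ there is a $\Delta\in\cQ$ with $\log\jmath(x)=\log\Delta(s)$. In particular $\cZ_p(C_s,\Gamma_s)$ is exact.
\item[(ii)] There is a form $G\in\Z[X_0,\dots,X_N]$ that vanishes at $s$ but not on all of $S$, with
\[
\deg G\leq c\,(1+h(s))^{n-1},\qquad \log\|G\|\leq c\,(1+h(s))^{n}.
\]
Here $\|G\|$ is the largest absolute value of a coefficient.
\end{enumerate}
\end{thm}

If $n=1$ then (ii) bounds $[\Q(s):\Q]$. Thus (i) holds for every such $s$ of large degree, whatever its height. When (i) holds and $\Gamma_s$ has finite index in $J_s(K)$, it identifies the $K$-rational points, up to torsion, from a finite list that does not depend on $s$ or $K$.

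These theorems fall short of a full answer to (b). They say nothing about a given curve over a field of small degree, they do not allow $r$ to grow with $d$, and we do not compute $d_0$ or $c$. As usual in Chabauty's method, one must check separately that $\Gamma_s$ has finite index. We know of no earlier unconditional exactness theorem for groups of arbitrary rank in simple Jacobians.

The ingredients have precedents. Stoll \cite{Stoll2} and Dogra \cite{Dogra2} apply $p$-adic analysis in families to unlikely intersections. Trapping the algebraic points of an analytic set in a hypersurface goes back to Bombieri and Pila \cite{BP}; our use of the box principle and the product formula is closer to Masser's version \cite{Masser}. The functional input is due to Manin \cite{Manin} and Buium \cite{Buium}.

Section~\ref{sec:heu} explains the idea, and Section~\ref{sec:prelim} contains the $p$-adic analysis. In Section~\ref{sec:rigid} we determine the Chabauty relations that hold identically in a family. Theorem~\ref{thm:quant} is proved in Section~\ref{sec:orbit}, and Theorem~\ref{thm:main} and its corollary in Section~\ref{sec:bounded}. Section~\ref{sec:example} gives an example.

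\section{A Heuristic Explanation}\label{sec:heu}

Suppose that $p$ splits completely in $K$. A point of $\cZ_p(C_s,\Gamma_s)$ gives a vector $\xi\in\Q_p^r$, and for each of the $d$ embeddings $\sigma$ a point $x_\sigma$ on the fibre above $\sigma(s)$, such that
\[
\log\jmath(x_\sigma)=\xi_1\log D_1(\sigma(s))+\dots+\xi_r\log D_r(\sigma(s)).
\]
Usually one fixes $s$ and reads this as $d(g-1)$ conditions on $\xi$. We fix $\xi$ and read it as a condition on the conjugates of $s$. They all lie on the same analytic subset $Z_\xi$ of $S(\Q_p)$. If $Z_\xi$ has an interior point, we can differentiate the relation and deduce that $\xi$ is rational.

Otherwise $Z_\xi$ has dimension at most $n-1$, and asking a polynomial to vanish on it modulo $p^T$ imposes $O(T^n)$ congruences modulo $p$. A form of degree $\delta$ with coefficients of size $p^{T/3}$ has about $\delta^nT$ digits. So we can meet the congruences with $T/\delta$ as large as we please. Once $T/\delta$ is large compared with $h(s)$, the product formula forces the form to vanish at $s$. The arithmetic nature of $\xi$ plays no part, but every estimate has to be uniform in $\xi$.

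\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $E$ is a finite extension of $\Q_p$ with ring of integers $\OO$ and uniformizer $\varpi$, and $|p|=1/p$. A \emph{convergent} power series is one that converges near the origin.

\subsection{Logarithms in Families}

\begin{lem}\label{lem:log}
Let $S$ be smooth and let $y_0\in\cJ(E)$. Choose local coordinates at $y_0$ and a local trivialization of $\Lie(\cJ/S)$. There are power series over $E$, converging on a polydisc about $y_0$, that give the fibrewise logarithm at all points of this polydisc defined over finite extensions of $E$.
\end{lem}
\begin{proof}
Let $u_0\in S(E)$ be the image of $y_0$. At the origin of $J_{u_0}$ choose coordinates $(u,t)$, with $u$ coming from $S$ and with the zero section given by $t=0$. Integrating the invariant differentials with respect to $t$ gives convergent series $\lambda(u,t)$. The map $(u,t)\mapsto(u,\lambda)$ has a convergent inverse, which is additive on fibres as an identity of power series. So, for $u$ near $u_0$ and over any finite extension of $E$, this inverse maps a fixed small ball in the Lie algebra onto an open subgroup of the fibre. On that subgroup $\lambda$ is the logarithm. As $J_{u_0}(E)$ is compact, the subgroup contains $my_0$ for some $m\geq1$. Near $y_0$ we then have $\log y=m^{-1}\lambda(my)$.
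\end{proof}

\subsection{Counting Congruences}
Let $R=\OO[[z_1,\dots,z_n]]$, with maximal ideal $\mm$. Let $w=(w_1,\dots,w_r)$ be further variables.

\begin{lem}\label{lem:order}
Let $f\in\OO[[w,z]]$. There is an integer $e$ with the following property. If $w\in(\varpi\OO)^r$ and $f(w,\cdot)\neq0$, then $f(w,\cdot)$ is a scalar multiple of some $f_w\in R$ such that $R/(f_w,\mm^T)$ has length at most $eT^n$ for all $T\geq1$.
\end{lem}
\begin{proof}
Write $f=\sum_\alpha c_\alpha(w)z^\alpha$. Since $\OO[[w]]$ is Noetherian, the ideal generated by the $c_\alpha$ is generated by those of total degree $|\alpha|\leq e$, for some $e$. Thus, for each $w$, the largest of the $|c_\alpha(w)|$ occurs with $|\alpha|\leq e$. Dividing by this coefficient gives $f_w\in R\setminus\mm^{e+1}$. The image of the ideal $(f_w)$ in $R/\mm^T$ therefore has length at least that of $R/\mm^{\max(T-e,0)}$. Finally, $R$ is regular of dimension $n+1$, so $\mm^i/\mm^{i+1}$ has length $\binom{i+n}{n}\leq T^n$ for $i<T$.
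\end{proof}

\begin{lem}\label{lem:count}
Let $F_1,\dots,F_g$ be convergent power series over $E$ in $w$ and $v=(v_1,\dots,v_{n+1})$, with $F_1(0,\cdot)\neq0$. Let $\phi_0,\dots,\phi_N$ be convergent power series in $v$ with $|\phi_i(0)|\leq1$. There are arbitrarily small polydiscs $\Xi$ and $V$ about the origin (after a linear change of $v$), and for each such pair a constant $c_0$, such that for every $w\in\Xi(E)$ one of the following holds.
\begin{enumerate}
\item[(A)] For some finite extension $E'/E$, the $F_j(w,\cdot)$ all vanish on a non-empty $n$-dimensional analytic submanifold of $V(E')$.
\item[(B)] Let $Z_w$ be the set of their common zeros in $V(E)$. For every $T\geq1$, the $\phi_i$ generate a ring of functions $Z_w\to\OO/\varpi^T$ with at most $\exp(c_0T^n)$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
After a linear change, $F_1(0,\cdot)$ does not vanish identically on the $v_{n+1}$-axis. By Weierstrass preparation and division, we may replace $F_1$ by a Weierstrass polynomial $W$ in $v_{n+1}$, of degree $m$ say, and the other $F_j$ by polynomials in $v_{n+1}$. This does not change the common zeros near the origin. If $m=0$ there are none, so suppose that $m\geq1$.

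Put $v_{n+1}=\varpi^by$ with $b$ large. Then put $v_i=\varpi^{b'}z_i$ for $i\leq n$, and replace $w$ by $\varpi^{b'}w$, with $b'$ large in terms of $b$. After multiplying $W$ and the $F_j$ by constants, we may assume that
\[
\phi_i\in\OO[[z,y]],\qquad F_j\in\OO[[w,z]][y],
\]
and that $W$ is monic in $y$ with its other coefficients in $\varpi^m\OO[[w,z]]$. Let $\Xi$ and $V$ be the polydiscs of radius $|\varpi|$ in these coordinates. Note that all roots of $W$ satisfy $|y|\leq|\varpi|$.

Introduce indeterminates $\tau_2,\dots,\tau_g$. The product of $\sum_{j\geq2}\tau_jF_j$ over the $m$ roots of $W$ is a polynomial in the $\tau_j$. Let $f_\beta\in\OO[[w,z]]$ be its coefficients. Now fix $w\in\Xi(E)$.

Suppose that all the $f_\beta(w,\cdot)$ are zero. Then $W$ and the $F_j$ have a common monic irreducible factor $W_0$ over the fraction field of $R$. Since $R$ is normal, $W_0$ lies in $R[y]$ and divides them there. Choose $z\in(\varpi\OO)^n$ at which the discriminant of $W_0$ is non-zero, and adjoin a root of $W_0(z,\cdot)$ to $E$. The implicit function theorem gives (A).

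Otherwise choose $f=f_\beta$ with $f(w,\cdot)\neq0$, and let $f_w$ be as in Lemma~\ref{lem:order}. There are finitely many $\beta$, so one $e$ serves for all of them. Both $W$ and $f_w$ vanish on $Z_w$, and elements of $\mm^T$ take values in $\varpi^T\OO$. Thus the ring in (B) lies in a quotient of $R[[y]]/(W,f_w,\mm^T)$. As $R[[y]]/(W)$ is free of rank $m$ over $R$, this has length at most $meT^n$. The residue field is finite, and (B) follows.
\end{proof}

\section{Chabauty Relations that Hold Identically}\label{sec:rigid}

In this section and the next the family is non-degenerate. Replacing the $D_i$ by a maximal independent subset changes neither $\cQ$ nor any Chabauty set. We therefore assume that $D_1,\dots,D_r$ are linearly independent in $J_F(F)$.

\begin{prop}\label{prop:rigid}
Let $U\subseteq S(E)$ be open and non-empty. Let $y:U\to\cJ(E)$ be either the zero section, or $\jmath\circ x$ for an analytic section $x:U\to\cC(E)$. Suppose that $\xi\in E^r$ satisfies
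\begin{equation}\label{eqn:identity}
\log y(u)=\sum_{i=1}^r\xi_i\log D_i(u)\qquad\text{for all $u\in U$.}
\end{equation}
In the first case $\xi=0$. In the second case $\xi\in\Q^r$ and $\sum\xi_iD_i\in\cQ$.
\end{prop}

There are countably many proper closed subvarieties of $S$ over $\Q$, and each is nowhere dense in $S(E)$. By Baire's theorem we may choose $u_0\in U$ lying over the generic point of $S$.

It is enough to prove that $\xi\in\Q^r$. Indeed, \eqref{eqn:identity} then gives $y(u_0)=\sum\xi_iD_i(u_0)$ in $J_{u_0}(E)\otimes\Q$. In the first case this forces $\xi=0$. In the second case $x(u_0)$ is algebraic over $\Q(S)$, because every positive multiple of $\jmath$ is a finite morphism, and so $\sum\xi_iD_i\in\cQ$. We distinguish two situations.

\subsection{Case I: $C_F$ descends to $\Qbar$}
Near $u_0$, equation \eqref{eqn:identity} is an identity of power series, so we may enlarge $E$. As $u_0$ is generic, we may also replace $S_E$ by a geometrically irreducible \'etale neighbourhood $S'$ of $u_0$ over which the family is $C_0\times S'$. The $D_i$ become morphisms from $S'$ to the Jacobian $J_0$ of $C_0$. By (f2), no non-trivial integer combination of them is constant. Differentiating \eqref{eqn:identity} gives
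\begin{equation}\label{eqn:diff}
y^*\omega=\sum\xi_iD_i^*\omega
\end{equation}
for every invariant differential $\omega$ on $J_0$.

We claim that $y$ is algebraic over $E(S')$. This is clear if $y$ is constant. Otherwise choose independent $\omega_1$, $\omega_2$. Then $\psi=\jmath^*\omega_2/\jmath^*\omega_1$ is a non-constant function on $C_0$. By \eqref{eqn:diff}, $\psi(x)$ is the ratio of two proportional algebraic $1$-forms. So it lies in $E(S')$, which proves the claim. Passing to a generically finite cover, we may regard $y$ as a morphism.

Suppose that morphisms $y_1,\dots,y_m$ from an irreducible variety to $J_0$ have no non-trivial constant integer combination. By (f1), their joint image lies in no translate of a proper abelian subvariety of $J_0^m$. The sum of sufficiently many copies of the image is then dense in $J_0^m$, so no non-zero invariant differential on $J_0^m$ pulls back to zero.

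By \eqref{eqn:diff}, this cannot apply to $y,D_1,\dots,D_r$. Hence $my-\sum m_iD_i$ is constant for some integers $m\neq0$ and $m_i$. Then $\sum(\xi_i-m_i/m)D_i^*\omega=0$. Applying the previous paragraph to $D_1,\dots,D_r$ gives $\xi_i=m_i/m$.

\subsection{Case II: $C_F$ does not descend to $\Qbar$}
Choose a smooth geometrically irreducible curve $Y\subseteq S_E$ through $u_0$ along which the fibres vary in moduli. Let $z$ be a local parameter at $u_0$, and put $\partial=d/dz$. Fix an embedding $E\hookrightarrow\CC$. Let $k=\CC(Y)$, and write $C$ and $J$ for the fibres over $k$. Specializing to $u_0$ shows that $\End J_{\bar k}=\Z$ and that the $D_i$ are independent in $J(k)$. By Torelli's theorem, $J_{\bar k}$ is not isogenous to an abelian variety defined over $\CC$. Let $\cU$ be a differential closure of $\CC((z))$. Its Taylor expansion makes $y$ a point of $J(\cU)$.

\smallskip

\noindent\emph{Step 1: the Manin map.}
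Let $\omega_1,\dots,\omega_g$ be a basis of the invariant differentials over $Y$ near $u_0$. Let $L_j\in E(Y)[\partial]$ be the monic operator of least order that kills the class of $\omega_j$ under the Gauss--Manin connection. Its local holomorphic solutions are precisely the integrals of $\omega_j$ over flat homology classes with complex coefficients.

Manin \cite{Manin} (see also \cite{Co2}) constructs a homomorphism $\mu_j:J(\cU)\to\cU$, given locally by differential rational functions over $E(Y)$, such that
\begin{equation}\label{eqn:manin}
\mu_j(P)=L_j\int_0^P\omega_j
\end{equation}
for holomorphic local sections $P$. Put $\mu=(\mu_1,\dots,\mu_g)$. Differentiating each equation $\mu_j(P)=0$ until it has order $2g$ expresses $\partial^{2g}P$ in terms of lower derivatives. So $\ker\mu$ is a differential algebraic group of finite dimension.

Formula \eqref{eqn:manin} also holds for $p$-adic analytic sections and $p$-adic integrals. Indeed, in coordinates $t$ along the zero section, it is an identity between power series in $t$ whose coefficients are polynomials in the derivatives of $t$. It therefore holds for $p$-adic sections close to zero. Both sides are additive, and locally every section has a multiple close to zero. Thus \eqref{eqn:identity} gives
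\begin{equation}\label{eqn:mu}
\mu(y)=\sum\xi_i\,\mu(D_i)\in k^g.
\end{equation}

\smallskip

\noindent\emph{Step 2: $y$ is algebraic over $k$.}
We may suppose that $y=\jmath(x)$. We use the following theorem of Buium \cite{Buium}; see also \cite{Hr}. \emph{Let a curve of genus at least $2$ over a differentially closed field of characteristic zero be embedded in its Jacobian. Suppose that the Jacobian is simple and is not isogenous to an abelian variety over the constants. Then the curve meets every finite-dimensional differential algebraic subgroup in a finite set.}

Let $X$ be the set of $x'\in C(\cU)$ with $\mu(\jmath(x'))=\sum\xi_i\mu(D_i)$. It contains $x$. Moreover $x'\in X$ if and only if $[x'-x]\in\ker\mu$, so $X$ is finite. It is defined by differential equations over $k$, and hence its points are algebraic over $k$.

\smallskip

\noindent\emph{Step 3: monodromy.}
Replace $Y_\CC$ by a connected finite cover of a dense open subset, so that $y$ is an algebraic section. Let $\Pi$ be its fundamental group, acting on the rational first homology $H$ of a fibre. This action is semisimple \cite[4.2.6]{Deligne}.

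Analytic continuation of the complex logarithm of a section $P$ defines a class $\kappa(P)\in H^1(\Pi,H)$. If $\kappa(P)=0$, then a positive multiple of $P$ has a single-valued logarithm, and so is infinitely divisible in the group of sections. That group is finitely generated by the Lang--N\'eron theorem, so $P$ is torsion. In particular the $\kappa(D_i)$ are linearly independent.

Let $N_j\subseteq H_\CC$ be the submodule of classes over which the integral of $\omega_j$ is identically zero. We claim that $N=\bigcap_jN_j$ is zero. The centre of $\End_\Pi(H)$ has Hodge type $(0,0)$ \cite[4.2.8]{Deligne}. It therefore lies in $\End J_{\bar k}\otimes\Q=\Q$, and so $H_\CC$ is isotypic. The Hermitian form given by the polarization is $\Pi$-invariant, and it is definite on $N$. If $N\neq0$, it follows that $\Pi$ acts on all of $H_\CC$ through a compact group. As $\Pi$ preserves a lattice, its image is finite. The period map is then constant, contrary to the choice of $Y$. This proves the claim.

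By \eqref{eqn:manin} and \eqref{eqn:mu}, the holomorphic function
\[
\int_0^y\omega_j-\sum\xi_i\int_0^{D_i}\omega_j
\]
is killed by $L_j$. So it is the integral of $\omega_j$ over a flat class. Continuing it around loops, we see that $\kappa(y)-\sum\xi_i\kappa(D_i)$ maps to zero in $H^1(\Pi,H_\CC/N_j)$. By the claim and semisimplicity, $H_\CC$ is a direct summand of $\bigoplus_jH_\CC/N_j$. Hence
\[
\kappa(y)=\sum\xi_i\kappa(D_i)\qquad\text{in $H^1(\Pi,H)\otimes\CC$.}
\]
All these classes are rational and the $\kappa(D_i)$ are independent, so $\xi\in\Q^r$. This completes the proof of Proposition~\ref{prop:rigid}.

\section{Chabauty along a Galois Orbit}\label{sec:orbit}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Let $I$ be the set of pairs $((\xi_0:\dots:\xi_r),x)$ in $\PP^r(\Q_p)\times\cC(E)$ such that $\pi(x)\in\Omega$ and
\begin{equation}\label{eqn:inc}
\xi_0\log\jmath(x)-\sum_{i=1}^r\xi_i\log D_i(\pi(x))=0.
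\end{equation}
This set is compact.

At a point of $I$, choose local coordinates $w$ on $\PP^r$ and $v$ on $\cC$. By Lemma~\ref{lem:log}, the components of the left side of \eqref{eqn:inc} are convergent power series $F_1,\dots,F_g$. At least one of the $F_j(0,\cdot)$ is non-zero. If $\xi_0=0$, this follows from the first case of Proposition~\ref{prop:rigid}. If $\xi_0\neq0$, it holds because the canonical system has no base points, so that $\log\circ\jmath$ has nowhere vanishing derivative along the fibres.

Let $X_k$ be a coordinate of largest absolute value at the image of our point in $S(E)$, and let $\phi_i$ be the pull-back of $X_i/X_k$ to $\cC$. Lemma~\ref{lem:count} now supplies a neighbourhood of the point. Finitely many of these neighbourhoods, say $\Xi_a\times V_a$, cover $I$. They do not depend on $K$ or $s$, and neither do the constants $c_1$, $c_2$, $c_3$ below.

Suppose that (i) fails for $x\in\cZ_p(C_s,\Gamma_s)$. Write
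\[
\log\jmath(x)=\sum\xi_i\log D_i(s),\qquad \xi\in\Q_p^r,
\]
and put $w=(1:\xi_1:\dots:\xi_r)$. Consider an index $a$ with $w\in\Xi_a$. We claim that alternative (A) of Lemma~\ref{lem:count} is impossible. A submanifold as in (A) is nowhere tangent to the fibres of $\pi$, again because of the non-vanishing derivative. So it is locally the graph of a section over an open subset of $S(E')$. Proposition~\ref{prop:rigid}, applied over $E'$, gives $\xi\in\Q^r$ and $\sum\xi_iD_i\in\cQ$. This contradicts the choice of $x$.

Thus (B) holds for each such $a$. Let $A_T$ be the product of the corresponding rings of functions. Then
\begin{equation}\label{eqn:AT}
\log\#A_T\leq c_1T^n.
\end{equation}
Put $\nu=-\varepsilon\log|\varpi|$ and $\eta=1+h(s)$. For a positive integer $\delta$, let
\[
T=\lceil 2n\delta\eta/\nu\rceil,\qquad B=\lfloor e^{\nu T/3}\rfloor,\qquad M=\binom{\delta+n}{n}.
\]
Note that $T\leq c_2\delta\eta$ and $\delta^n/n!\leq M\leq e^{n\delta}$. The inequality
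\begin{equation}\label{eqn:box}
M\nu T/3\geq c_1T^n
\end{equation}
therefore holds for $\delta=\lceil c_3\eta^{n-1}\rceil$, with $c_3$ large enough. We fix this $\delta$.

Choose $n+1$ of the coordinates $X_i$ that are algebraically independent on the cone over $S$. Consider the forms of degree $\delta$ in these coordinates with coefficients in $\{0,\dots,B\}$. There are $(B+1)^M$ of them. By \eqref{eqn:AT} and \eqref{eqn:box}, this exceeds $\#A_T$. Substituting the $\phi_i$ for the $X_i$ maps them to $A_T$, so two of them have the same image. Their difference $G$ does not vanish on all of $S$, and it satisfies the bounds in (ii). It remains to show that $G(s)=0$.

Fix homogeneous coordinates for $s$ in $K$. Let $\sigma:K\to E$ satisfy $\sigma(s)\in\Omega$, and extend it $\Q_p$-linearly to $K_p$. Since $\xi$ has entries in $\Q_p$, the pair $(w,\sigma(x))$ lies in $I$, and hence in some $\Xi_a\times V_a$. As $G$ maps to zero in $A_T$,
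\[
|G(\sigma(s))|\leq|\varpi|^T\max_i|X_i(\sigma(s))|^\delta.
\]
This holds for at least $\varepsilon d$ of the $d$ embeddings of $K$ in $\overline{\Q}_p$. At all other embeddings and places we use the trivial estimate. If $G(s)\neq0$, the product formula gives
\[
0\leq\log(MB)+\delta h(s)-\nu T\leq\delta(n+h(s))-\tfrac23\nu T\leq n\delta\eta-\tfrac43n\delta\eta<0.
\]
Hence $G(s)=0$.
\end{proof}

\noindent\textbf{Remark.} A point of degree $d$ on $S$ always lies on a hypersurface section of degree $O(d^{1/n})$. For points that lie on none of substantially smaller degree, and for $n\geq2$, Theorem~\ref{thm:quant} allows $h(s)$ to be as large as a constant times $d^{1/(n(n-1))}$.

\section{Curves of Bounded Height}\label{sec:bounded}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Noetherian induction on the base. We may suppose that $S$ is irreducible, and it is enough to find $d_0$ that works for all $s$ outside some proper closed subset. In particular we may suppose that $S$ is smooth.

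If $\Gamma_F$ is finite, then $\log\jmath(x)=0$ on every Chabauty set, and all of them are exact. If (f1) fails, then (s1) fails for every $s$, because specialization of endomorphisms is injective.

Suppose that (f2) fails. Then, for some $D$ of infinite order, $(C_F,D)$ is isomorphic to a pair $(C_0,D_0)$ defined over a number field $L$. Spreading out the isomorphism shows that, for $s$ in a dense open subset, $(C_s,D(s))$ is isomorphic over $\Qbar$ to a conjugate of $(C_0,D_0)$. So (s2) fails on this subset once $d_0>[L:\Q]$.

These cases include $\dim S=0$, so we may now assume that the family is non-degenerate. Let $\overline S$ be the closure of $S$ in $\PP^N$. Choose a form $G_0$ over $\Z$ that vanishes on $\overline S\setminus S$ but not on all of $S$. For $u\in\overline S(\Q_p)$ put
\[
\rho(u)=-\log\frac{|G_0(u)|}{\max_i|X_i(u)|^{\deg G_0}}\geq0.
\]
We may assume that $G_0(s)\neq0$. By the product formula, the average of $\rho(\sigma(s))$ over the $d$ embeddings $\sigma:K\to\Q_p$ is at most a constant $c_4>0$ depending only on $G_0$ and $h_0$. So at least half of the $\sigma(s)$ lie in
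\[
\Omega=\{u\in\overline S(\Q_p):\rho(u)\leq2c_4\},
\]
which is a compact subset of $S(\Q_p)$.

Apply Theorem~\ref{thm:quant} with $\varepsilon=1/2$. Since $h(s)\leq h_0$, only finitely many forms $G$ can occur in (ii). Their zeros form a proper closed subset of $S$, and outside it the Chabauty set is exact.
\end{proof}

\begin{proof}[Proof of the Corollary]
In (i), condition (s2) must fail. So the point of the coarse moduli space $M_g$ defined by $C_s$ has degree less than $d_0$. It is the image of $s$ under a fixed morphism $S\to M_g$, so its height is bounded. Northcott's theorem gives the result.

For (ii), take the constant family over $S=J^r$, with the projections as sections. A point $D\in J(K)$ of infinite order is not rational, so it generates $K$. If $(C,D)$ is isomorphic to a pair defined over a field of degree $e$, then $D$ has at most $e\cdot\#\mathrm{Aut}(C_{\Qbar})$ conjugates. Hence (s2) holds once $[K:\Q]$ is large. By Northcott's theorem, only finitely many of the remaining fields are generated by a point of height at most $h_0$. For the others $\Gamma$ is finite, and exactness is immediate.
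\end{proof}

\noindent\textbf{Remark.} Complete splitting was used only to place a positive proportion of the conjugates of $s$ in a fixed local field. Theorem~\ref{thm:main} holds, with the same proof, for the fields $K$ that have at least $\varepsilon[K:\Q]$ embeddings in $E$. The integer $d_0$ then depends also on $E$ and $\varepsilon$.

\section{A Family of Rank $2g$}\label{sec:example}

Let $a_1,\dots,a_{2g+1}$ be distinct integers such that $f=\prod(X-a_i)$ has $2g$ distinct critical values. Consider
\[
C_t:\quad Y^2=f(X)+t^2,\qquad D_i=[(a_i,t)-\infty],
\]
over the open subset $S$ of the $t$-line on which $C_t$ is smooth. The Galois group of $f(X)+t^2$ over $\Qbar(t^2)$ is the full symmetric group, so over $\Qbar(t)$ it contains the alternating group. By Zarhin \cite{Zarhin}, a hyperelliptic Jacobian in characteristic zero with such a Galois group has geometric endomorphism ring $\Z$. This is (f1). The family has nodal fibres outside $S$, so it varies in moduli, which gives (f2).

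The $D_i$ sum to zero, and we claim that they generate a group of rank $2g$. Let $\theta$ be a root of $f(X)+t^2$. The $2$-descent map sends $D_i$ to $a_i-\theta$, modulo squares in $\Qbar(\theta,\sqrt{f(\theta)})$. No product over a proper non-empty subset of the $a_i-\theta$ is a square there. As there is no rational $2$-torsion, the claim follows. The rank is thus well outside Chabauty's original range.

Let $p$ be an odd prime modulo which the $a_i$ are distinct. Then $\Omega=p\Z_p$ is a compact subset of $S(\Q_p)$. By Theorem~\ref{thm:quant} with $n=1$, there is a constant $d_1$ such that the following holds.

\smallskip

\emph{Let $t$ be an algebraic number of degree greater than $d_1$, all of whose conjugates lie in $p\Z_p$, and let $K=\Q(t)$. Then $\cZ_p(C_t,\Gamma_t)$ is exact. If $\Gamma_t$ has finite index in $J_t(K)$, then each $x\in C_t(K)$ satisfies $\jmath(x)=\Delta(t)$ in $J_t(K)\otimes\Q$ for some $\Delta$ in the finite set $\cQ$.}

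\smallskip

There are infinitely many such $t$, even of bounded height. The polynomial $(z^p-z)/p$ maps each residue class of $\Z_p$ bijectively onto $\Z_p$. So the iterated preimages of $0$ form an infinite Galois-stable subset of $\Z_p$. They are preperiodic, and hence have bounded height and unbounded degree. Multiplying them by $p$ gives values of $t$ of the required kind.

\end{document}
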